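\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\mmin}{\mu_{\min}}
\newcommand{\mmax}{\mu_{\max}}

\title{On the Capacity of Information Processing Systems:\\ A Short Proof via Single-Job Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an information processing system, a pool of heterogeneous experts performs noisy inspections on a stream of jobs, and the hidden label of each job must be recovered with error probability at most $\delta$. Massouli\'e and Xu proved that a policy with no knowledge of the label distribution can stabilize such a system using $1+O\big(\sqrt{\ln\ln(1/\delta)/\ln(1/\delta)}\big)$ times the minimum number of experts.

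We give a short and elementary proof of a stronger statement. Whenever any policy stabilizes the system at accuracy $\delta$, our prior-oblivious policy does so with one more expert of each type. The ratio is therefore $1+O(1/\ln(1/\delta))$. The proof converts an arbitrary stable policy into a sequential test for a single job, and then runs the best such test on large batches of jobs.
\end{abstract}

\section{Introduction}

Crowd-sourcing platforms, diagnostic services and testing facilities all spend a limited workforce on learning about the items that pass through them. \citet{MX} introduced a queueing model of this activity. Jobs arrive with hidden labels drawn from a prior $\pi$. Experts of several types inspect them, and each inspection takes time and returns a noisy outcome. Every job must leave with a classification that is wrong with probability at most $\delta$. The basic question is the following.
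\begin{center}
\emph{How many more experts are needed by a policy that does not know $\pi$\\ than by the best policy that does?}
\end{center}
Their main theorem says that the relative excess vanishes as $\delta\to0$, uniformly in $\pi$. Its proof bounds the optimum from below by a linear program in Kullback--Leibler divergences, and then approaches that bound with a three-stage network driven by a max-weight rule. The stability of the network is established through fluid limits, and accounts for much of the length of the argument.

\medskip\noindent{\bf Preview of main result.} We prove the same theorem without computing the optimum. Let $m^*$ be the least number of experts with which some accurate policy is stable, and $m_\psi$ the number required by our prior-oblivious policy. We show that, for all $\delta$ and $\pi$,
\[
m_\psi\le m^*+q,
\]
where $q$ depends only on the proportions of the expert types. A crude estimate shows that $m^*$ is at least of order $\ln(1/\delta)$, and the theorem follows with a better rate.

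Two features make the problem look hard: the right inspections for a job depend on its unknown label, and jobs compete for the same experts. We leave both to the optimal policy. Whatever that policy does to a typical job can be reproduced on one isolated job by simulating the rest of the system. It then remains to schedule many independent copies of a single-job procedure, for which a variance bound suffices.

\subsection{Related Research}

The model and the theorem are due to \citet{MX}, whose approach builds on the sequential tests of \citet{Wald} and \citet{Chernoff}. We use none of their lemmas, and we are not aware of another proof of their theorem. The closest later work is that of \citet{Shah}, who find the stability region of a related expert system from flow constraints on posterior distributions, and attain it by backpressure. They too describe capacity through the treatment of individual tasks, and truncate that description to a finite one. Their tasks, however, arrive with known priors and leave upon an observed success, so there is no error constraint to preserve.

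On the technical side, we combine three known ideas. Planting one instance among simulated ones, and cutting the simulation short when it becomes expensive, is the standard route to direct sum theorems in query complexity; see \citet{JKS} and \citet{BB}. Staggering many similar jobs so that only the bottleneck load matters comes from high-volume job shop scheduling; see \citet{BG} and the survey in \citet{NW}. Batching a multi-server system into one single-server queue is used, for example, by \citet{GvR} and \citet{TX}. Our contribution is the observation that these ideas together give the theorem, with only an additive loss.

\section{Model and Metrics}

We recall the setting of \citet{MX}.

\subsection{The Model}

The system starts empty, and jobs $1,2,\dots$ arrive as a Poisson process of rate $1$. Their hidden labels $H_1,H_2,\dots$ are i.i.d., with a distribution $\pi$ that has full support on a finite set $\calH$ of size $c_\calH\ge2$.

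There are $m$ experts, divided into pools by type. The types form a finite set $\calK$ of size $c_\calK$, and pool $k$ has $m_k$ members. An expert performs one inspection at a time, without preemption, and several experts may inspect the same job at once. An inspection by a type-$k$ expert lasts an independent exponential time of rate $\mu_k>0$. If the job has label $h$, it yields an outcome in a finite set $\calX$ with law $p(h,k,\cdot)$, independently of everything else. Write $\mmin$ and $\mmax$ for the smallest and largest rates.

The pool sizes are $m_k=\rho_km$ for a fixed \emph{expert mixture} $\rho$ with positive entries. To make these integers, one may restrict $m$ to suitable values, or round them to neighboring integers with sum $m$. In either case there is an integer $q$, depending only on $\rho$, such that
\begin{equation}\label{eq:q}
\text{passing from $m$ to $m+q$ adds at least one expert to every pool.}
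\end{equation}
Take the least admissible size in the first case, and $q=\lceil 2/\min_k\rho_k\rceil$ in the second.

\subsection{Conditions on Outcome Distributions}

The two assumptions of \citet{MX} can be stated as follows.
\begin{enumerate}
\item For all $h\ne l$, there is a type $k$ with $p(h,k,\cdot)\ne p(l,k,\cdot)$.
\item All divergences between $p(h,k,\cdot)$ and $p(l,k,\cdot)$ are finite. Equivalently, there is $z\in(0,\infty)$ such that $p(h,k,x)\le e^z p(l,k,x)$ for all $h,l,k,x$.
\end{enumerate}

\subsection{Inspection Policies and Performance Metrics}

A \emph{policy} uses the observed history, and possibly randomization, to start inspections and to release each job $i$ with a classification $\widehat H_i$. It knows $\delta$, the pool sizes, the rates and the outcome distributions. It may also know $\pi$; if it does not use $\pi$, it is \emph{prior-oblivious}. It is \emph{$\delta$-accurate} if $\pb(\widehat H_i\ne h\mid H_i=h)\le\delta$ for all $i$ and $h$.

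A policy is \emph{stable} if the number of jobs present, $Q(t)$, is positive recurrent. For our own policy we prove this in a strong form: the full state is a Markov chain that returns to the empty system in finite mean time. For competing policies we use only the weak consequence that
\begin{equation}\label{eq:weak}
Q(t)/t\to0\quad\text{in probability, as }t\to\infty.
\end{equation}

Let $m_\psi(\delta,\pi)$ be the least $m\ge1$ for which the policy $\psi$ is stable, and $m^*(\delta,\pi)$ the least $m\geq 1$ for which some $\delta$-accurate policy is stable. A $\delta$-accurate policy $\psi$ is \emph{strongly resource efficient} if $\sup_\pi m_\psi(\delta,\pi)/m^*(\delta,\pi)\to1$ as $\delta\to0$.

\section{Main Result}

\begin{theorem}\label{thm:main}
Fix the expert mixture, the inspection rates and the outcome distributions. There is a prior-oblivious, $\delta$-accurate policy $\psi$ such that
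\begin{equation}\label{eq:additive}
m_\psi(\delta,\pi)\le m^*(\delta,\pi)+q<\infty\qquad\text{for all $\delta\in(0,1)$ and all $\pi$.}
\end{equation}
Moreover, $\psi$ is strongly resource efficient: there is $c_0>0$ such that, for all $\delta\le e^{-e}$,
\begin{equation}\label{eq:ratio}
\sup_\pi\frac{m_\psi(\delta,\pi)}{m^*(\delta,\pi)}\le1+\frac{c_0}{\ln(1/\delta)}\le 1+c_0\sqrt{\frac{\ln\ln(1/\delta)}{\ln(1/\delta)}}.
\end{equation}
\end{theorem}

The last bound in Eq.~\eqref{eq:ratio} is the main theorem of \citet{MX}.

\section{Proof Overview and Preliminaries}

\subsection{The Main Ideas}

The proof passes from policies to single-job tests and back. Section~\ref{sec:lower} shows that a stable, accurate policy yields an accurate test of bounded length whose expected use of each pool barely exceeds that pool's capacity. Section~\ref{sec:stability} shows that, once there is some spare capacity, the mere existence of such a test makes the policy of Section~\ref{sec:policy} stable.

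Working with tests makes it easy to be prior-oblivious. The accuracy of a test does not depend on the prior, and its cost is linear in the prior. A rough estimate of $\pi$ is therefore enough to choose a nearly cheapest test, and a bad estimate cannot harm accuracy.

\subsection{Single-Job Tests}

A \emph{decision tree} for one job has an expert type at each internal node, one outgoing edge for each outcome, and a label at each leaf.

\begin{definition}
A \emph{test of depth $M$} is a probability distribution $\sigma$ on the finitely many decision trees of depth at most $M$. It is \emph{$\delta$-accurate} if, under every label, it returns a wrong label with probability at most $\delta$. For a distribution $v$ on $\calH$, let $\nu_k(\sigma,v)$ be the expected number of type-$k$ inspections that $\sigma$ makes when the label is drawn from $v$. The \emph{load} of $\sigma$ is
\[
\ell(\sigma,v)=\max_{k\in\calK}\frac{\nu_k(\sigma,v)}{\mu_km_k}.
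\]
\end{definition}

Any randomized procedure that classifies one job after at most $M$ inspections is a test, because fixing its random choices leaves a decision tree. Since $\nu_k(\sigma,\cdot)$ is linear with coefficients in $[0,M]$, when all pools are nonempty we have
\begin{equation}\label{eq:lip}
|\ell(\sigma,v)-\ell(\sigma,v')|\le (M/\mmin)\,\|v-v'\|_1 .
\end{equation}

We need only two classical statistical facts, neither with a sharp constant. Their proofs are in Appendices~\ref{app:basic} and~\ref{app:crude}.

\begin{lemma}\label{lem:basic}
For each $\alpha\in(0,1)$ there is an $\alpha$-accurate test $\beta_\alpha$, called the \emph{basic test}, that makes exactly $w(\alpha)=O(1+\ln(1/\alpha))$ inspections of each type.
\end{lemma}

\begin{lemma}\label{lem:crude}
If $\delta\le1/9$, then under each label every $\delta$-accurate test makes at least $\ln(1/\delta)/(4z)$ inspections in expectation.
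\end{lemma}

\section{Design of the Inspection Policy}\label{sec:policy}

\subsection{The Set of Tests}

By Lemma~\ref{lem:basic}, $\eta\,w(\eta\delta)\to0$ as $\eta\to0$. Fix $\eta\in(0,1)$, independently of $m$ and $\pi$, such that
\begin{equation}\label{eq:eta}
3\eta\,w(\eta\delta)\le\mmin/2,
\end{equation}
and set
\[
M_0=\lceil m\mmax/\eta\rceil,\qquad M=M_0+c_\calK\,w(\eta\delta).
\]
Let $\calT$ be the set of $\delta$-accurate tests of depth $M$. It contains $\beta_{\eta\delta}$. It is a polytope, because error probabilities are linear in $\sigma$. Minimizing $\ell(\cdot,v)$ over $\calT$ is thus a finite linear program, and we fix a rule for breaking ties.

\subsection{Batch Inspection Policy}

The policy $\psi$ is defined whenever all pools are nonempty. It has one more parameter, an integer $n\ge2$, which Section~\ref{sec:stability} chooses independently of $\pi$.

Consecutive jobs are collected into \emph{batches} of $n^2$. A batch starts service once all its jobs have arrived and the previous batch has left, and its jobs leave together. It is split, in order of arrival, into groups $0,1,\dots,n-1$ of $n$ jobs each, and is served in two steps.

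\paragraph{Pilot.} Classify the jobs of group $0$ with $\beta_{\delta/n}$, performing one inspection at a time. Let $\widehat\pi$ be the empirical distribution of these classifications, and let $\widehat\sigma$ minimize $\ell(\cdot,\widehat\pi)$ over $\calT$.

\paragraph{Pipeline.} Classify each remaining job with an independent copy of $\widehat\sigma$, working in rounds. A job of group $a$ receives its $j$th inspection, if its test asks for one, in round $a+j$. The inspection is assigned to an independent, uniformly random expert of the required type. Each expert performs her assignments one after another, and the round ends when all experts have finished. There are fewer than $n+M$ rounds.

\medskip
The policy never uses $\pi$. It is $\delta$-accurate, because every job is classified by a $\delta$-accurate test that was chosen independently of that job's label and outcomes.

\section{Lower Bound on Optimal System Size}\label{sec:lower}

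The next proposition says that no stable policy uses the experts noticeably better than a test in $\calT$.

\begin{proposition}\label{prop:test}
Suppose that some $\delta$-accurate policy $\phi$ is stable under the prior $\pi$ with pool sizes $m'_k$, where $\sum_km'_k\le m$. Then there is $\sigma^*\in\calT$ with
\[
\nu_k(\sigma^*,\pi)\le\mu_k\big(m'_k+\tfrac12\big),\qquad k\in\calK.
\]
\end{proposition}

\begin{proof}
For an integer $t$, let $U_t\in[0,1]$ be the fraction of jobs $1,\dots,t$ that have not left by time $t$ under $\phi$. If $A(t)$ counts arrivals, then $tU_t\le Q(t)+(t-A(t))^+$. By Eq.~\eqref{eq:weak} and the law of large numbers, $U_t\to0$ in probability. Hence we may fix $t$ with $\E U_t\le\eta$.

\emph{The test.} Given one real job, $\sigma^*$ proceeds as follows.
\begin{enumerate}
\item With probability $\eta$, go directly to step 3.
\item Draw $I$ uniformly from $\{1,\dots,t\}$, and simulate the system under $\phi$ on $[0,t]$ with the real job in the role of job $I$. Arrival times, inspection durations, and the labels and outcomes of all other jobs are generated privately, using the prior $\pi$. Whenever a type-$k$ inspection of job $I$ is completed in the simulation, obtain its outcome from a real type-$k$ inspection. If job $I$ leaves, return its classification and stop. If time $t$ is reached first, or more than $M_0$ real inspections would be needed, go to step 3.
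\item Run $\beta_{\eta\delta}$ on fresh inspections and return its answer.
\end{enumerate}
This procedure makes at most $M$ inspections.

\emph{Accuracy.} Let the real label be $h$. Given $I=i$, the simulation, until it is stopped, has the law of the system conditioned on $H_i=h$. Since $\phi$ is $\delta$-accurate, step 2 is entered and returns a wrong label with probability at most $(1-\eta)\delta$. Step 3 returns a wrong label with probability at most $\eta\delta$. The total is at most $\delta$, so $\sigma^*\in\calT$.

\emph{Cost.} Now draw the real label from $\pi$. The simulation, if continued to time $t$, is then a copy of the unconditioned system and is independent of $I$. Let $N_{i,k}$ count the type-$k$ inspections of job $i$ completed by time $t$. Each type-$k$ expert completes at most $\mu_kt$ inspections in expectation by then, so
\[
\E N_{I,k}=\frac1t\sum_{i=1}^t\E N_{i,k}\le\mu_km'_k .
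\]
Markov's inequality gives $\pb\big(\sum_kN_{I,k}>M_0\big)\le m\mmax/M_0\le\eta$. Also, job $I$ fails to leave by time $t$ with probability $\E U_t\le\eta$. Counting step 1 as well, step 3 is reached with probability at most $3\eta$. Therefore
\[
\nu_k(\sigma^*,\pi)\le\mu_km'_k+3\eta\,w(\eta\delta),
\]
and Eq.~\eqref{eq:eta} completes the proof.
\end{proof}

\section{Stability of the Inspection Policy}\label{sec:stability}

\begin{proposition}\label{prop:stable}
The parameter $n$ can be chosen, independently of $\pi$, so that $\psi$ is stable under every prior $\pi$ for which some $\sigma^*\in\calT$ satisfies
\begin{equation}\label{eq:slack}
\ell(\sigma^*,\pi)\le1-\frac1{2m}.
\end{equation}
\end{proposition}

Under $\psi$, the batches are the customers of a single-server queue with mean interarrival time $n^2$. Their service times are i.i.d.\ copies of a variable $T$, and are independent of the arrivals. The usual criterion for such a queue \citep{Lindley} takes the following form. For completeness, we prove it in Appendix~\ref{app:queue}.

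\begin{lemma}\label{lem:queue}
If $\E T<n^2$, then $\psi$ is stable.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
We bound $\E T$. The constants in $O(\cdot)$ may depend on $\delta$, $m$ and the model, but not on $n$ or $\pi$.

\emph{The pilot.} Its mean duration is at most $n\,c_\calK\,w(\delta/n)/\mmin=O(n\ln n)$. The empirical distribution of the true labels in group $0$ is at mean $\ell_1$ distance at most $c_\calH/\sqrt n$ from $\pi$, since each coordinate has variance at most $1/n$. The expected number of misclassified pilot jobs is at most $\delta$, and each adds at most $2/n$ to the distance. Thus $\E\|\widehat\pi-\pi\|_1=O(n^{-1/2})$. Using $\ell(\widehat\sigma,\widehat\pi)\le\ell(\sigma^*,\widehat\pi)$ and applying Eq.~\eqref{eq:lip} twice, we get
\begin{equation}\label{eq:regret}
\E\,\ell(\widehat\sigma,\pi)\le\ell(\sigma^*,\pi)+\frac{2M}{\mmin}\,\E\|\widehat\pi-\pi\|_1\le1-\frac1{2m}+O(n^{-1/2}).
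\end{equation}

\emph{One round.} Condition on the pilot. The remaining jobs, together with their trees, outcomes, assigned experts and inspection durations, are then i.i.d. Fix a round, and let $Y_{i,e}$ be the time that expert $e$ spends on job $i$ in it. Her total work $W_e=\sum_iY_{i,e}$ is a sum of independent terms, and the round lasts $\max_eW_e$.

For each $j\le M$, at most one group is due for its $j$th inspection in this round. Hence, if $e$ has type $k$,
\[
\E W_e\le\frac{n}{\mu_km_k}\sum_{j=1}^M\pb(\text{a job has a $j$th inspection, of type $k$})=\frac{n\,\nu_k(\widehat\sigma,\pi)}{\mu_km_k}\le n\,\ell(\widehat\sigma,\pi).
\]
At most $nM$ jobs are scheduled in the round, and each receives at most one inspection, whose duration has second moment at most $2/\mmin^2$. So
\[
\sum_e\operatorname{Var}W_e\le\sum_{i,e}\E Y_{i,e}^2\le 2nM/\mmin^2 .
\]
Since $\max_eW_e\le\max_e\E W_e+\big(\sum_e(W_e-\E W_e)^2\big)^{1/2}$, Jensen's inequality gives
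\begin{equation}\label{eq:round}
\E\max_eW_e\le n\,\ell(\widehat\sigma,\pi)+\sqrt{2nM}/\mmin .
\end{equation}

\emph{The batch.} Sum Eq.~\eqref{eq:round} over the rounds, average over the pilot, and use Eq.~\eqref{eq:regret}:
\[
\E T\le O(n\ln n)+(n+M)\Big[\Big(1-\frac1{2m}\Big)n+O(\sqrt n)\Big]=\Big(1-\frac1{2m}\Big)n^2+O(n^{3/2}).
\]
This is less than $n^2$ once $n$ exceeds a threshold that does not depend on $\pi$. Fix such an $n$ and apply Lemma~\ref{lem:queue}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We saw in Section~\ref{sec:policy} that $\psi$ is prior-oblivious and $\delta$-accurate. For large $m$, the test $\beta_{\eta\delta}$ satisfies Eq.~\eqref{eq:slack}, because its cost does not depend on $m$. Hence $m^*=m^*(\delta,\pi)$ is finite, by Proposition~\ref{prop:stable}.

Let $m'_k$ be the pool sizes for $m^*$ experts, and take $m=m^*+q$. By Eq.~\eqref{eq:q}, $m_k\ge m'_k+1$ for every $k$. Proposition~\ref{prop:test} provides $\sigma^*\in\calT$ with
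\[
\ell(\sigma^*,\pi)\le\max_k\frac{m_k-1/2}{m_k}\le1-\frac1{2m}.
\]
By Proposition~\ref{prop:stable}, $\psi$ is stable with $m$ experts. This proves Eq.~\eqref{eq:additive}.

Finally, let $\delta\le e^{-e}$, so that $\delta<1/9$. Applying Lemma~\ref{lem:crude} to the same test $\sigma^*$ gives
\[
\frac{\ln(1/\delta)}{4z}\le\sum_k\nu_k(\sigma^*,\pi)\le\mmax\Big(m^*+\frac{c_\calK}2\Big)\le\mmax(1+c_\calK)\,m^* .
\]
Therefore $1\le m_\psi/m^*\le1+q/m^*\le1+c_0/\ln(1/\delta)$, where $c_0=4zq\mmax(1+c_\calK)$ does not depend on $\pi$. The second inequality in Eq.~\eqref{eq:ratio} holds because $\ln\ln(1/\delta)\ge1$. \qed

\section{Concluding Remarks}

Up to one expert per pool, the capacity of an information processing system is determined by a testing problem for a single job, and ignorance of the prior costs nothing further. This holds at every accuracy level. \citet{MX} asked what policy to use when larger errors are tolerated, and Eq.~\eqref{eq:additive} gives an answer as far as stability is concerned.

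The original proof provides two things that ours does not, although neither is part of the theorem. It identifies the leading term of $m^*$ as the value of a small linear program, and its policy is much cheaper to compute. Ours optimizes over a very large polytope and makes jobs wait in long batches. It would be interesting to know whether a bounded additive loss is compatible with modest computation and delay.

\appendix
\section{Proofs}

Below, $\pb_h$ and $\E_h$ refer to a single job with label $h$.

\subsection{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

This is the Bhattacharyya bound. Let
\[
\gamma=\max_{h\ne l}\ \prod_{k\in\calK}\sum_{x\in\calX}\sqrt{p(h,k,x)\,p(l,k,x)} .
\]
We have $\gamma<1$ by Condition 1 and the Cauchy--Schwarz inequality, and $\gamma>0$ by Condition 2. Make $w$ inspections of each type, let $L_h$ be the likelihood of the outcomes under label $h$, and return a label of maximum likelihood. For $l\ne h$,
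\[
\pb_h(L_l\ge L_h)\le\E_h\sqrt{L_l/L_h}\le\gamma^w .
\]
The error probability is thus at most $c_\calH\gamma^w$, and $w(\alpha)=\lceil\ln(c_\calH/\alpha)/\ln(1/\gamma)\rceil$ suffices. \qed

\subsection{Proof of Lemma~\ref{lem:crude}}\label{app:crude}

Fix $l\ne h$. Let $N$ be the number of inspections, and put $j=\ln(1/\delta)/(2z)$. By Condition 2, a leaf of depth at most $j$ is at most $e^{zj}=\delta^{-1/2}$ times as likely under $h$ as under $l$. Hence
\[
\pb_h(N\le j)\le\pb_h(\text{answer}\ne h)+\delta^{-1/2}\,\pb_l(\text{answer}=h)\le\delta+\sqrt\delta\le\tfrac12 .
\]
It follows that $\E_hN\ge j/2$. \qed

\subsection{Proof of Lemma~\ref{lem:queue}}\label{app:queue}

Take as the state the number of waiting jobs, together with the labels, random choices, outcomes and pending inspections of the batch in service. This is a countable-state Markov chain with bounded rates. We show that it returns to the empty state in finite mean time.

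Call an instant a \emph{renewal} if the last job of a batch arrives then and all earlier batches have left. Starting from a renewal, let $T_b$ be the service time of the $b$th batch, and $G_b$ the time from the arrival of its last job to the arrival of the last job of the next batch. The pairs $(T_b,G_b)$ are i.i.d., with $\E G_b=n^2>\E T_b$. A batch involves boundedly many exponential inspections, so $T_b$ has a finite exponential moment. Hence $\kappa=\E e^{\theta(T_b-G_b)}<1$ for some small $\theta>0$.

The next renewal comes at time $G_1+\dots+G_J$, where $J$ is the first $j$ with $\sum_{b\le j}(T_b-G_b)<0$. By Markov's inequality, $\pb(J>j)\le\kappa^j$. By Wald's identity, the cycles between renewals have finite mean length $n^2\,\E J$.

These cycles are i.i.d. Each visits the empty state with the same positive probability, since it is enough that no job arrives during the first service. By Wald's identity again, the mean time from a renewal to the empty state is finite. From the empty state, a renewal occurs after $n^2$ arrivals. The mean return time to the empty state is therefore finite. \qed

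\end{document}
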